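\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\keyword}[1]{\textbf{#1}}

\title{Fruitful Quivers for Polygonal Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mutation isomorphisms and the Laurent phenomenon of noncommutative polygonal cluster algebras hold along admissible mutation sequences, and a quiver is called fruitful if all of its mutation sequences are admissible. We settle the two conjectures on fruitfulness made by Greenberg, Kaufman, Niemeyer and Wienhard. The quivers of type $B_n$ attached to the groups $\Spin(p,q)$ are fruitful for every $n$. So are their gluings, as decorated tilings, along any triangulation of a bordered surface without punctures. In contrast, a decorated tiling of a polygon without commutative arrows need not be fruitful. We determine exactly which tiles guarantee fruitfulness: all tiles with at most four sides do, but some pentagons do not. The positive results come from realizing the quivers by curves on a surface with an involution, whose fixed points are the tiles.
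\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from higher Teichm\"uller theory}

Cluster coordinates on the higher Teichm\"uller spaces of split real groups were constructed by Fock and Goncharov \cite{FG06}, by Le \cite{Le19} and by Goncharov and Shen \cite{GS19}. The theory of $\Theta$-positivity \cite{GW22} provides further such spaces, among them those of $\Spin(p,q)$, where noncommutative coordinates are expected. With this in mind, Greenberg, Kaufman, Niemeyer and Wienhard \cite{GKNW24} extended the noncommutative surfaces of Berenstein and Retakh \cite{BR18} to \emph{polygonal cluster algebras}.

A seed of such an algebra is an ST-compatible quiver, or equivalently a decorated tiling of a surface. The tiles prescribe the order of the factors in the exchange relations. A mutation may destroy this structure, and it is called \emph{admissible} if it does not. The main theorems of \cite{GKNW24}, the isomorphism of seed algebras and the Laurent phenomenon, concern admissible mutations. They therefore cover the whole exchange pattern only for \emph{fruitful} quivers, for which every mutation sequence is admissible.

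Fruitfulness is shown in \cite{GKNW24} for quivers of surface type, for tilings of a disk with three nodes, for a family of forks, and for the finite type quiver $Q_2$ of $B_2$. Two conjectures are made there.
\begin{enumerate}
\item[(A)] Le's quivers $Q_n$ of type $B_n$ are fruitful, and so are their gluings along triangulations of bordered surfaces \cite[Section 8.2]{GKNW24}.
\item[(B)] Decorated tilings without commutative arrows, which are called \emph{purely noncommutative}, are fruitful, both on polygons and on arbitrary surfaces \cite[Section 7.4]{GKNW24}.
\end{enumerate}
We know of no later progress on either.

\subsection{Main Results}

Our first result proves (A) and gives its exact range.

\begin{theorem*}[\ref{thm:Bn}]
Let $n\geq 2$, and let $T$ be an ideal triangulation, without self-folded triangles, of a marked surface $S$ with nonempty boundary. The gluing of copies of $Q_n$ along $T$ is fruitful if and only if $S$ has no punctures. In particular every $Q_n$ is fruitful.
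\end{theorem*}

For these seeds the mutation isomorphisms and the Laurent phenomenon of \cite[Section 6]{GKNW24} thus apply to every mutation sequence. When $S$ is not a disk, the gluing has to be read as a decorated tiling, so that arrows in different tiles stay distinct; see Remark~\ref{rem:convention}.

Conjecture (B) is false, already for polygons. To say what survives, group the sides of a tile according to the corner at which their angle indicators end. We call the cyclic list of the sizes of these groups the \emph{type} of the tile.

\begin{theorem*}[\ref{thm:tilings}]
Let $\mathcal P$ be a set of decorated polygons which contains all those with at most four sides. All purely noncommutative tilings of polygons by members of $\mathcal P$ are fruitful if and only if every member of $\mathcal P$ has type $(m)$ or $(1,1,m)$ for some $m$.
\end{theorem*}

So (B) holds on polygons for tiles with at most four sides, and it fails once five sides are allowed. The theorem classifies tiles. It does not decide every individual tiling that contains a tile of another type.

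For the positive results we represent the nodes by oriented curves on a surface with an involution, so that mutations become Dehn twists and tiles become fixed points. Admissibility is then automatic as long as no two curves cross with both signs. We exclude such crossings by a rigidity argument in the Fukaya category.

\begin{remark}
Several ingredients have precedents. Mutation of curve configurations is due to Shende, Treumann and Williams \cite{STW16}. Casals and Gao \cite{CG24} used rigid potentials, in the sense of \cite{DWZ08}, to mutate the configurations of plabic fences indefinitely. Theorem~\ref{thm:coherent} is a variant of their result with a different proof, and the degeneration in that proof is modeled on \cite{Sei10}. A test for foldings along a reddening sequence, of the kind given in Proposition~\ref{prop:folding}, appears in recent work of Fei \cite[Section 3.5]{Fei26}; see also \cite[Appendix A]{MQ23}. We include a short proof of the form we need. Condition (T2) below is a tilewise version of the properness of Fomin and Neville \cite{FN24}.
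\end{remark}

\subsection*{Structure of the paper}
In Section~\ref{sec:warmup} we restate admissibility without colors and give the counterexample. Section~\ref{sec:curves} treats curve systems and Section~\ref{sec:folding} treats foldings. The two are combined into a criterion for fruitfulness in Section~\ref{sec:symmetric}. We apply it to decorated tilings in Section~\ref{sec:tilings} and to the quivers $Q_n$ in Section~\ref{sec:TM}.

\section{Warm-Up: A Tiling Which Is Not Fruitful}\label{sec:warmup}

\subsection{Reminder: ST-compatible quivers}
We recall what we need from \cite[Sections 3--5]{GKNW24}. A mixed 2-colored quiver has \keyword{big} and \keyword{small} nodes. An arrow between big nodes is \keyword{parallel} or \keyword{crossing}, and has weight $1$ or $\varepsilon$ accordingly in an exchange matrix $C$, where $\varepsilon^2=1$. A \keyword{commutative arrow} is a pair of total weight $1+\varepsilon$. Mutation at a small node adds only commutative arrows between big nodes.

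Let $b_{ij}$ be the signed number of arrows from $i$ to $j$, doubled if $i$ is small and $j$ is big. The matrix $B=(b_{ij})$ is skew-symmetrizable and follows ordinary matrix mutation.

In an \keyword{ST-compatible} quiver every big node has two sides, and the sides are distributed among cyclically ordered \keyword{tiles}. The two sides of a node lie in different tiles, and a side without arrows counts as a tile by itself. Apart from commutative arrows, there is one arrow between big nodes for each pair of sides of a tile. These arrows make the tile a locally transitive tournament inducing the given cyclic order. Each oriented triangle in a tile has an even number of crossing arrows, and each transitive triangle has an odd number.

Let $k$ be a big node, and write its two tiles as $(\In_P,k,\Out_P)$ and $(\In_{P'},k,\Out_{P'})$. Mutation at $k$ replaces them by
\begin{equation}\label{eq:flip}
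(\Out_P,\,k,\,\In_{P'})\qquad\text{and}\qquad(\Out_{P'},\,k,\,\In_{P}).
\end{equation}
All other tiles keep their sides and their cyclic order, and so do all tiles if $k$ is small. The mutation is \keyword{admissible} if the new 2-colored quiver is ST-compatible with these tiles.

\begin{convention}
If two nodes share two tiles, we keep the two resulting arrows in their tiles, as a decorated tiling does. We do not merge them into a commutative arrow. On a disk this situation never arises.
\end{convention}

\subsection{Forgetting the colors}
Let $G$ be the ribbon graph whose vertices are the tiles and whose edges are the big nodes. The pair $(B,G)$ has the following properties.
\begin{enumerate}
\item[(T1)] For big nodes $i\neq j$, the entry $b_{ij}$ is congruent modulo $2$ to the number of common endpoints of $i$ and $j$.
\item[(T2)] Any two edges at a vertex have $b_{ij}\neq0$. Any three edges at a vertex with $b_{ik},b_{kj}>0$ occur in the cyclic order $(i,k,j)$.
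\end{enumerate}
We mutate such pairs by matrix mutation and \eqref{eq:flip}. This creates no loop in $G$, because an edge parallel to $k$ is incoming at both ends or outgoing at both ends.

\begin{lemma}\label{lem:colors}
A mutation of an ST-compatible quiver is admissible if and only if the mutated pair $(B,G)$ satisfies (T2).
\end{lemma}

\begin{proof}
Necessity is clear. For the converse, put $\omega_P(i,j)=1$ if the tile $P$ contains a parallel arrow $i\to j$ or a crossing arrow $j\to i$. Put $\omega_P(i,j)=-1$ for the other pairs of sides of $P$. Given (T2), the conditions on the colors say:
\begin{enumerate}
\item[(a)] $\omega_P(i,j)\,\omega_P(j,l)\,\omega_P(l,i)=1$ for every cyclically ordered triple in $P$;
\item[(b)] $C|_{\varepsilon=-1}=\sum_P\omega_P$ on the big nodes.
\end{enumerate}
Neither statement refers to the directions of the arrows, and neither is affected by mutation at a small node.

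Let $k$ be big. Define $\omega'$ by negating $\omega$ on the pairs containing $k$ and keeping it on the other pairs that stay together. For $i\in\In_P$ and $j\in\Out_{P'}$ set $\omega'(i,j)=\omega_P(i,k)\,\omega_{P'}(k,j)$, and likewise with $P$ and $P'$ exchanged.

Changing the sign of all values that involve a given side does not affect (a). To check (a) we may therefore assume $\omega_P(i,k)=\omega_{P'}(k,j)=-1$ for all such $i,j$. Then $\omega'=-1$ on every increasing pair of $(\Out_{P'},k,\In_P)$, which gives (a).

If $b_{ik},b_{kj}>0$, mutation adds $\sum_{R,R'}\omega_R(i,k)\,\omega_{R'}(k,j)$ to $c_{ij}|_{\varepsilon=-1}$. By (a), a term with $R=R'$ cancels $\omega_R(i,j)$. The terms with $R\neq R'$ are the new values of $\omega'$. So (b) persists, and with it (T1).

Now assume (T2) after the mutation. If $i$ and $j$ share $m\leq2$ tiles, then $|b_{ij}|\geq m$. Color one arrow for each of these tiles according to $\omega'$. By (b) the remaining arrows form commutative pairs.
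\end{proof}

Thus fruitfulness is a property of $(B,G)$. Restriction to a set of nodes commutes with mutation at those nodes, so fruitfulness passes to full subquivers. To \keyword{discard} a node means to make such a restriction.

If $G$ is a forest, it remains one under mutation, and it is determined by $B$. Indeed, its tiles with at least two sides are the maximal sets of big nodes with pairwise odd entries, and (T2) gives their cyclic orders.

\subsection{The counterexample}
A locally transitive tournament splits into $2g+1$ cyclically ordered transitive blocks, with each side pointing to all sides in the next $g$ blocks \cite{Bro80}. The list of the block sizes is the \keyword{type} of the tile. We write $i\xrightarrow{m}j$ for $b_{ij}=m$.

\begin{lemma}\label{lem:amplify}
Let $P$ be a tile whose type is neither $(m)$ nor $(1,1,m)$. There are a side $e$ of $P$ and a number $\lambda\in\{3,5\}$ with the following property. Suppose that the only arrows between the sides of $P$ and other nodes are $x\xrightarrow{\alpha}e\xrightarrow{\beta}y$. Then some sequence of mutations at sides of $P$ increases $b_{xy}$ by $\lambda\alpha\beta$ and changes no other arrows among the other nodes.
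\end{lemma}

\begin{proof}
Either $P$ has type $(1,1,1,1,1)$ or it contains a tournament of type $(1,2,2)$. This is clear for $g=1$. For $g=2$, take two sides from a block of size at least two and one side from each of the next three blocks. For $g\geq3$, take one side from each of the blocks $0,1,2,3,g+2$.

In the first case label the sides by $\Z/5\Z$, with $i\to i+1$ and $i\to i+2$, and let $e=0$. Mutation at $2$ leaves the arrows
\[
0\to1,\quad 2\to0,\quad 2\to1,\quad 1\xrightarrow{2}3,\quad 3\to4,\quad 3\to2,\quad 4\to2.
\]
Mutation at $3$ and then at $4$ gives $0\to1\xrightarrow{3}2\to0$.

In the second case we have $e\to\{u_1,u_2\}\to\{w_1,w_2\}\to e$ with $u_1\to u_2$ and $w_1\to w_2$. Mutation at $u_1$ gives $e\xrightarrow{2}u_2$ and $u_1\to e$, separates $e$ from the $w_j$, and leaves the transitive tournament $(u_2,w_1,w_2,u_1)$. Mutation at $w_1$ and then at $w_2$ gives $e\xrightarrow{2}u_2\xrightarrow{4}u_1\to e$.

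In both cases we have reached a cycle $e\xrightarrow{s}u\xrightarrow{N}v\xrightarrow{t}e$ with $N>st$, without mutating at $e$. Mutation at $e$ adds $\alpha\beta$ to $b_{xy}$ and produces
\[
x\xrightarrow{\alpha s}u\xrightarrow{N-st}v\xrightarrow{t\beta}y .
\]
Mutation at $v$ and then at $u$ adds a further $\alpha\beta\, st(N-st)$. So $\lambda=1+st(N-st)$, which is $3$ or $5$.
\end{proof}

\begin{proposition}\label{prop:counter}
For $P$ as in Lemma~\ref{lem:amplify}, there is a purely noncommutative tiling of a polygon by two copies of $P$, two quadrilaterals and some triangles which is not fruitful.
\end{proposition}

\begin{proof}
Glue along $k$ the two quadrilaterals
\[
k\to b\to\{a_1,a_2\}\to k,\quad a_1\to a_2,\qquad\text{and}\qquad k\to\{q,p\}\to d\to k,\quad q\to p .
\]
Attach a copy of $P$ along its side $e$ to each of $b$ and $d$. Attach a triangle to every remaining side, so that all nodes named so far are mutable, and discard the new boundary sides. Suppose that the quiver is fruitful, and proceed as follows.
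\begin{enumerate}
\item Mutate at $q$. This separates $k$ from $d$ and gives $k\xrightarrow{2}p\to d\to q\to k$ and $p\to q$. Apply Lemma~\ref{lem:amplify} at $d$ and discard that copy of $P$. Now $p\xrightarrow{\lambda+1}q$.
\item Mutate at $k$. This separates $b$ from the $a_j$ and gives
\[
k\to a_j\xrightarrow{2}p\xrightarrow{2}k,\qquad p\xrightarrow{\lambda-1}q,\qquad k\to q\to b\to k .
\]
\item Mutate at $q$. This separates $b$ from $k$ and gives $p\xrightarrow{\lambda-1}b\to q\xrightarrow{\lambda-1}p$ and $q\to k$. Apply Lemma~\ref{lem:amplify} at $b$ and discard that copy of $P$. Now $p\xrightarrow{(\lambda-1)^2}q$.
\item Mutate at $q$ and discard it. Four nodes remain, with $k\to a_j\xrightarrow{2}p\xrightarrow{M}k$ and $a_1\to a_2$. Here $M=2+(\lambda-1)^2$ is even and at least $6$.
\item Mutate at $a_2$ and then at $a_1$. The result is
\[
a_1\to a_2\to k,\qquad a_1\to k,\qquad a_2\xrightarrow{2}p\xrightarrow{4}a_1,\qquad p\xrightarrow{M-6}k .
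\]
\end{enumerate}
Since $G$ is a forest, $a_1,a_2,k$ now lie in one tile, in this cyclic order, and $p$ is not a side of that tile. Mutation at $p$ keeps the cyclic order but produces $a_2\xrightarrow{7}a_1\to k$. This violates (T2).
\end{proof}

\section{Curve Systems}\label{sec:curves}

\subsection{Mutation of curve systems}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and negative Euler characteristic.

\begin{definition}
A \keyword{curve system} $\Gamma=(\gamma_i)$ is a family of isotopy classes of oriented simple closed curves whose homology classes form a basis of $H_1(\Sigma;\Z)$. Its quiver is given by the intersection numbers $b_{ij}=\gamma_i\cdot\gamma_j$. It is \keyword{coherent} if any two of its curves, in minimal position, cross with only one sign.
\end{definition}

Let $\tau_k$ be the Dehn twist along $\gamma_k$ which acts on homology by $x\mapsto x+(x\cdot\gamma_k)\gamma_k$. The \keyword{mutation} $\mu_k\Gamma$ reverses $\gamma_k$ and applies $\tau_k$ to those $\gamma_i$ with $b_{ik}>0$. It induces matrix mutation on $(b_{ij})$. We call $\Gamma$ \keyword{totally coherent} if all of its iterated mutations are coherent.

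\subsection{A criterion for total coherence}
For an arrow $c\colon l\to i$ of a quiver, let $\rho_c$ be the sum of all paths $i\to j\to l$ in the path algebra over $\F$.

\begin{theorem}\label{thm:coherent}
Let $\Gamma$ be a curve system in which any two curves cross at most once. Suppose that:
\begin{enumerate}
\item[(i)] the three curves of each oriented $3$-cycle can be isotoped so that they cross at one common point and nowhere else;
\item[(ii)] every oriented cycle is a sum of commutators and of elements of the ideal generated by the $\rho_c$.
\end{enumerate}
Then $\Gamma$ is totally coherent.
\end{theorem}

We use the exact Fukaya category of $\Sigma$ over $\F$ \cite{Sei08}. Since $\Gamma$ is a basis, $T\Sigma$ has a trivialization for which all $\gamma_i$, and hence all their mutations, admit gradings. Each of these curves is isotopic to an exact one. We only use degrees modulo $2$, for which reversing a curve is the shift. We need three standard facts.
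\begin{enumerate}
\item[(F1)] $HF^*(\gamma,\gamma)\cong H^*(S^1)$, and the product of $HF^*(\gamma,\delta)$ with $HF^*(\delta,\gamma)$ into $HF^{\mathrm{odd}}(\gamma,\gamma)$ is a perfect pairing \cite[Chapter II]{Sei08}.
\item[(F2)] For nonisotopic curves, $\dim HF^{\mathrm{odd}}(\gamma,\delta)$ and $\dim HF^{\mathrm{even}}(\gamma,\delta)$ are the numbers of positive and of negative crossings in minimal position \cite{dSRS14}.
\item[(F3)] If $V=HF^*(\delta,\gamma_k)$ is odd, then $\tau_k\delta$ is the universal extension of $\delta$ by $V^\vee\otimes\gamma_k$ \cite[Corollary 17.17]{Sei08}.
\end{enumerate}

\begin{proof}
\textit{Step 1: A degeneration.}
Let $\mathcal B$ be a minimal, strictly unital model of the full subcategory on $\Gamma$. We assign integer degrees to its morphisms. The unit $e_i$ has degree $0$ and the odd endomorphism $f_i$ has degree $3$. Between different objects, odd morphisms have degree $1$ and even morphisms have degree $2$.

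Let $R=\F[z]$ with $|z|=2$. Define $\E=\mathcal B\otimes R$ by replacing each term $y$ of $m_d(x_1,\dots,x_d)$ by $z^ry$, where
\[
2r=|x_1|+\dots+|x_d|+2-d-|y| .
\]
The right side is even. It is zero if some input is a unit. Otherwise it is at least $2-|y|\geq-1$. Hence $r\geq0$. The $A_\infty$-relations are homogeneous and hold at $z=1$, so $\E$ is a $\Z$-graded $R$-linear $A_\infty$-category. It specializes to $\mathcal B$ at $z=1$, and to a $\Z$-graded category $\E_0$ at $z=0$.

\textit{Step 2: Lifting mutations.}
Write $H^*(X,Y)$ for the cohomology of a morphism complex in the category $\Tw\E$ of twisted complexes. A \emph{lift} of a curve system $\Gamma'$ is a family $(X_i)$ with the following properties.
\begin{itemize}
\item It generates $\Tw\E$ and specializes to $\Gamma'$ at $z=1$.
\item $H^*(X_i,X_i)$ is free over $R$ on two generators $e_i,f_i$ of degrees $0$ and $3$.
\item For $i\neq j$, $H^*(X_i,X_j)$ is free over $R$ on generators of degrees $1$ and $2$.
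\end{itemize}
By freeness, cohomology commutes with both specializations. By (F2), the generators of degree $1$ count the positive crossings and those of degree $2$ count the negative ones. The objects of $\E$ form a lift of $\Gamma$.

We claim that if $\Gamma'$ is coherent and has a lift, then $\mu_k\Gamma'$ has a lift. Call $i$ \emph{twisted} if $b_{ik}>0$. In that case $H^*(X_i,X_k)=V_i\otimes R$ with $V_i$ in degree $1$, and we define $X_i'$ by the universal triangle
\[
V_i^\vee\otimes X_k\to X_i'\to X_i\to V_i^\vee\otimes X_k[1].
\]
Put $X_k'=X_k[1]$, and $X_j'=X_j$ for the other $j$. This family generates, and by (F3) it specializes to $\mu_k\Gamma'$. We compute its morphisms from the long exact sequences.

For twisted $i$, the module $H^*(X_i',X_k)$ is free on $V_i\otimes f_k$, in degree $3$. By (F1), $H^*(X_k,X_i')$ is free on $V_i^\vee\otimes e_k$, in degree $0$. For untwisted $j\neq k$, coherence shows that $H^*(X_j,X_k)$ is generated in degree $2$ and $H^*(X_k,X_j)$ in degree $1$. After the shift of $X_k$, all of these generators lie in degrees $1$ and $2$.

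For twisted $i$ and untwisted $j\neq k$, the connecting maps are
\[
V_i\otimes H^*(X_k,X_j)\to H^{*+1}(X_i,X_j),\qquad H^*(X_j,X_i)\to V_i^\vee\otimes H^{*+1}(X_j,X_k).
\]
For degree reasons they send generators of degree $1$ to $\F$-combinations of generators of degree $2$, and they kill generators of degree $2$. Their kernels and cokernels are therefore free on generators of degrees $1$ and $2$.

Finally let $i$ and $l$ be twisted, possibly equal. The complex $\hom(X_i',X_l')$ is the cone of
\[
V_i\otimes\hom(X_k,X_l')[-1]\to\hom(X_i,X_l').
\]
By the computation of $H^*(X_k,X_l')$, this map is identified with $V_l^\vee\otimes\hom(X_i,X_k)\to\hom(X_i,X_l')$, whose cone is $\hom(X_i,X_l)$. So $H^*(X_i',X_l')\cong H^*(X_i,X_l)$, and the claim follows.

\textit{Step 3: A system with a lift is coherent.}
Let $(X_i)$ be a lift of $\Gamma'$, and let $\E_0'$ be a minimal, strictly unital model of its specialization at $z=0$. Both $\E_0$ and $\E_0'$ generate $\Tw\E_0$, so they have the same Hochschild homology \cite{Kel99}.

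For either category, the normalized Hochschild complex lives in nonnegative cohomological degrees. So $HH_0$ is the space of closed chains of degree $0$. The chains of degree $0$ are spanned by the $e_i$, which are closed, and by the chains $e[a_1|\cdots|a_d]$, where $a_1\cdots a_d$ is an oriented cycle of morphisms of degree $1$.

View a combination of the latter as a finitely supported linear form $\phi$ on based cycles. It is closed exactly when $\phi$ is invariant under rotation and vanishes on an ideal of relations. There is one relation for each generator of degree $2$, and it is dual to the operations $m_r$, $r\geq2$, on morphisms of degree $1$.

For $\E_0$, the generators of degree $2$ correspond to the arrows $c\colon l\to i$. Consider a path $i\to j\to l$. By (i), the curve $\tau_j\gamma_i$, which is the oriented resolution of $\gamma_i\cup\gamma_j$, can be made disjoint from $\gamma_l$. By (F2) and (F3), the product along this path is then nonzero. So the quadratic part of the relation of $c$ is $\rho_c$.

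If $\phi\neq0$ were closed, its restriction to the cycles of maximal length in its support would vanish on commutators and on the ideal of the $\rho_c$. This contradicts (ii). Hence $\dim HH_0$ is the number of objects.

Suppose now that $\gamma_i'$ and $\gamma_j'$ cross with both signs. Then $\E_0'$ has morphisms $u\colon X_i\to X_j$ and $v\colon X_j\to X_i$ of degree $1$. The chain $e[u|v]+e[v|u]$ is closed, because there are no endomorphisms of degree $2$. This makes $HH_0$ too large, so $\Gamma'$ is coherent.

The theorem follows by induction from Steps 2 and 3.
\end{proof}

\section{Folding}\label{sec:folding}

Let a group $H$ act on the indices of a skew-symmetrizable matrix $\hat B$, preserving $\hat B$ and its symmetrizer. Assume that no two indices in one orbit are joined by an arrow. The \keyword{folded matrix} $B$ is indexed by the orbits, with $b_{IJ}=\sum_{i\in I}\hat b_{ij}$ for $j\in J$.

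Call an orbit $K$ \keyword{unmixed} if, for each orbit $J$, the entries $\hat b_{jk}$ with $j\in J$ and $k\in K$ do not take both signs. Mutation at all indices of an unmixed orbit $K$ creates no arrows within an orbit, and it folds to $\mu_K(B)$. We call $\hat B$ \keyword{globally foldable} if all orbits remain unmixed under all sequences of such orbit mutations; compare \cite[Section 4.4]{FWZ17}.

Recall that a \keyword{reddening sequence} is a mutation sequence after which all $c$-vectors are negative. The final $g$-vectors are then the $-e_i$, and the final matrix is the initial one up to a permutation $\sigma$. We use the conventions of \cite{FZ07}.

By sign-coherence \cite{GHKK18} and symmetry, the $c$-vectors in one orbit have the same sign. So mutation at an unmixed orbit also commutes with folding when principal coefficients are added. Along such mutations, the substitution $x_i\mapsto x_I$, $y_i\mapsto y_I$ carries the $c$-vectors, $g$-vectors and $F$-polynomials of $\hat B$ to those of $B$. In particular, a sequence of them is reddening for $\hat B$ if and only if it is reddening for $B$.

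\begin{proposition}\label{prop:folding}
If $\hat B$ is finite and has a reddening sequence consisting of mutations at unmixed orbits, then $\hat B$ is globally foldable.
\end{proposition}

\begin{proof}
We first record a formula valid for any exchange matrix with a reddening sequence. Let $F_i$ be the $F$-polynomial of the cluster variable with $g$-vector $-e_i$. Then
\begin{equation}\label{eq:second}
F_i=1+y_i+\sum_{j\neq i}[-b_{ji}]_+\,y_iy_j+(\text{terms of degree at least }3).
\end{equation}
Indeed, this variable is obtained by transporting $x_i^{-1}$ across the scattering diagram from the negative to the positive chamber \cite[Theorems 3.5 and 4.9]{GHKK18}. Set all but two of the $y_l$ to zero. By the uniqueness of consistent diagrams \cite[Theorem 1.12]{GHKK18}, we obtain the diagram of the corresponding submatrix of rank two. If $i$ is not one of the two indices, $x_i^{-1}$ is unchanged. If the indices are $i$ and $j$, a direct computation gives $1+y_i(1+y_j)^{[-b_{ji}]_+}$. This proves \eqref{eq:second}.

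Now let $\mathbf k$ be a shortest sequence of orbit mutations leading to a matrix with a mixed orbit, and take that matrix as the initial one. Undo $\mathbf k$, apply the given reddening sequence, and then apply $\sigma(\mathbf k)$. This is again a reddening sequence, by \cite[Section 3]{Mul16} or by the mutation invariance of scattering diagrams \cite[Theorem 1.24]{GHKK18}.

All of its steps are at unmixed orbits. For the first step this holds because mutation at an orbit only negates the entries involving that orbit. For the others it follows from the minimality of $\mathbf k$, the hypothesis, and the fact that $\sigma$ commutes with $H$.

Hence $\hat F_i$ folds to $F_I$ for $i\in I$. Comparing the coefficients of $y_Iy_J$ in \eqref{eq:second} gives
\[
\sum_{j\in J}[-\hat b_{ji}]_+=\Big[-\sum_{j\in J}\hat b_{ji}\Big]_+ .
\]
So these entries do not take both signs. Every orbit is therefore unmixed, a contradiction.
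\end{proof}

\section{Symmetric Curve Systems}\label{sec:symmetric}

Let $\iota$ be a nontrivial orientation preserving involution of $\Sigma$. A curve system $\Gamma$ is \keyword{symmetric} if the map sending $\gamma$ to the reverse of $\iota(\gamma)$ permutes its curves. We regard the orbits of size one as big nodes and those of size two as small nodes. Let $B$ be the folded intersection matrix.

Choose an $\iota$-invariant complete hyperbolic metric with funnel ends on the interior of $\Sigma$, and represent all curves by geodesics. The involution reflects each big curve, which therefore contains exactly two fixed points. Any other invariant simple representative contains the same two. Indeed, the endpoints of its lift through a lifted fixed point are exchanged by the half turn about that point.

Let $G(\Gamma)$ be the graph whose vertices are the fixed points and whose edges are the big curves. We order the edges at a vertex counterclockwise by their oriented tangent vectors.

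\begin{theorem}\label{thm:symmetric}
Let $\Gamma$ be a symmetric curve system which is totally coherent and whose intersection matrix is globally foldable. Then $(B,G(\Gamma))$ is fruitful.
\end{theorem}

\begin{proof}
For any coherent symmetric system, $(B,G(\Gamma))$ satisfies (T1) and (T2). The crossings of two big curves are permuted by $\iota$, which gives (T1). At a common fixed point the sign of the crossing is the sign of $b_{ij}$. So $b_{ik},b_{kj}>0$ means that the angles from $i$ to $k$ and from $k$ to $j$ both lie in $(0,\pi)$, which gives (T2).

The two curves of a small node have intersection number zero, so they are disjoint and avoid the fixed points. The mutation $\Gamma'$ of $\Gamma$ at an orbit $k$ is again symmetric and coherent, and its folded matrix is $\mu_k(B)$. By Lemma~\ref{lem:colors} it remains to show that $G(\Gamma')$ arises from $G(\Gamma)$ by the rule \eqref{eq:flip}.

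Let $\tau$ be the twist along the one or two curves of $k$, chosen to commute with $\iota$ and with support in thin annuli. A big curve $\gamma_i$ is replaced by $\tau\gamma_i$ exactly when $b_{ik}>0$. If $k$ is big, $\tau$ exchanges the two fixed points $P,P'$ on $\gamma_k$. It is the identity near all other fixed points. So the incidences of $G(\Gamma')$ are the required ones, and we must check the cyclic orders.

At $P$ the new edges are $\Out_P$, $k$ and $\In_{P'}$. We have $\Out_P\to k\to\In_{P'}$, and the entries within each of these two sets are unchanged. Since $\Gamma'$ satisfies (T2), the cyclic order is $(\Out_P,k,\In_{P'})$. The same holds at $P'$.

Consider any other fixed point, and choose a lift $x$ of it to the hyperbolic plane. The cyclic order of the curves through $x$ is that of their forward endpoints at infinity. The lifts of the curves of $k$ are disjoint geodesics. Those geodesics $L$ which bound the complementary region containing $x$ cut off disjoint open intervals $I_L$ of the circle at infinity. The lift $\tilde\tau$ which fixes $x$ maps each $I_L$ to itself by an increasing homeomorphism.

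A ray from $x$ ends in $I_L$ exactly when it crosses $L$, and the sign of that crossing depends only on $L$. Call $I_L$ positive if this sign is positive. By coherence, the forward endpoint of $\gamma_i$ lies in a positive interval if and only if $b_{ik}>0$. Now take the map which equals $\tilde\tau$ on the positive intervals and the identity elsewhere. It preserves the cyclic order and carries the old forward endpoints to the new ones. So the cyclic order at this fixed point is unchanged.
\end{proof}

\section{Decorated Tilings}\label{sec:tilings}

\begin{theorem}\label{thm:tilings}
Let $\mathcal P$ be a set of decorated polygons which contains all those with at most four sides. All purely noncommutative tilings of polygons by members of $\mathcal P$ are fruitful if and only if every member of $\mathcal P$ has type $(m)$ or $(1,1,m)$ for some $m$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:counter}. For sufficiency take such a tiling, and treat all of its nodes as mutable. Its graph $G$ is a tree.

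For each vertex of $G$ take a disk with one oriented diameter for each side of the tile. Choose their directions $\theta_i$ so that $i\to j$ exactly when $\theta_j-\theta_i\in(0,\pi)$. To do this, place the blocks near the vertices of a regular $(2g+1)$-gon. For each edge of $G$ attach two bands, respecting orientations, which join its two diameters into an oriented closed curve.

These curves form a basis of the homology of the resulting surface. The half turns of the disks extend to an involution which exchanges the two bands of each edge. We obtain a symmetric curve system without small nodes that realizes $(B,G)$. Foldability is vacuous here, so by Theorem~\ref{thm:symmetric} it suffices to check the hypotheses of Theorem~\ref{thm:coherent}.

Two curves cross at most once. Every $3$-cycle lies in one tile, so (i) holds. Since $G$ is a tree, every oriented cycle contains a closed subpath lying in a single tile. That tile is not transitive, so it has type $(1,1,m)$. It thus consists of an arrow $u\to w$ and a transitive set of further sides $x$ with $w\to x\to u$.

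Every closed path in this tile uses $u\to w$ and has length at least three. So it contains a subpath $x\to u\to w$ or $u\to w\to x$. These two paths are the elements $\rho_c$ of the arrows $w\to x$ and $x\to u$. This proves (ii).
\end{proof}

\section{Fruitfulness in Higher Teichm\"uller Theory}\label{sec:TM}

\subsection{The quivers $Q_n$ and their gluings}
Let $n\geq2$. The quiver $Q_n$ has nodes $(r,c)$ with $1\leq r\leq n$ and $0\leq c\leq n$, and nodes $\beta_1,\dots,\beta_n$. The big nodes are $\beta_1$ and those with $r=1$. Its arrows are
\begin{equation}\label{eq:grid}
(r,c-1)\to(r,c),\qquad (r,c)\to(r+1,c),\qquad (r+1,c)\to(r,c-1),
\end{equation}
together with $(1,n)\to\beta_1\to(1,n-1)$, the paths $(n,c)\to\beta_{n+1-c}\to(n,c-1)$ for $1\leq c<n$, and $\beta_{r+1}\to\beta_r$. We call the three kinds of arrows in \eqref{eq:grid} horizontal, vertical and diagonal.

The nodes with $c=0$, those with $c=n$, and the $\beta_r$ lie on the left, right and bottom sides of a triangle. Arrows along a side have weight $\frac12$. The corner opposite the bottom is the \keyword{apex}. The tiles are $n-1$ digons along the big row and the triangle $\{(1,n-1),(1,n),\beta_1\}$.

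Given a triangulation $T$ with an apex in each triangle, we glue copies of $Q_n$ by identifying nodes with the same index $r$ on a common arc. We write $Q(T)$ for the result. The nodes on the boundary of the surface are frozen.

\begin{theorem}\label{thm:Bn}
Let $S$ be a marked surface with nonempty boundary, and let $T$ be an ideal triangulation without self-folded triangles. Then $Q(T)$ is fruitful if and only if $S$ has no punctures.
\end{theorem}

We use two facts about the underlying commutative cluster structure.
\begin{enumerate}
\item[(L)] A flip or a change of apex, with its change of cluster coordinates, is realized by mutations at nodes interior to the quadrilateral or triangle concerned \cite{Le19,GS19}.
\item[(DT)] Let $S$ have no punctures and sufficiently many marked points. Let $\varrho$ shift all marked points by one step along the boundary. For the appropriate direction, $\varrho$ is the cluster Donaldson--Thomas transformation \cite{GS19}. That is, a sequence as in (L) which leads from $T$ to $\varrho T$ is a reddening sequence.
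\end{enumerate}
In general the shift in (DT) has to be composed with the Dynkin involution and with Weyl group elements at the punctures. Both are trivial here.

Half arrows never join two big nodes, and entries between frozen nodes do not influence other entries. Attach a triangle to each boundary segment of $S$. Up to such irrelevant entries, $Q(T)$ becomes a full subquiver of the mutable part of the new gluing. To prove fruitfulness we may therefore work with mutable parts only, and with as many marked points as we like.

\subsection{Polygons}
Let $R_{n,N}$ be the quiver with nodes $(r,c)$, for $1\leq r\leq n$ and $1\leq c\leq N$, and with the arrows \eqref{eq:grid}. Its tiles are digons along the big row $r=1$.

\begin{proposition}\label{prop:grid}
The quiver $R_{n,N}$ is fruitful.
\end{proposition}

\begin{proof}
Double each row $r\geq2$ into rows $r^+$ and $r^-$. This gives a quiver $\hat R$ whose rows $n^+,\dots,2^+,1,2^-,\dots,n^-$ are indexed by the Dynkin diagram $A_{2n-1}$, and which folds to $R_{n,N}$.

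\textit{Step 1: The curves.}
Place equally spaced points on the horizontal diameter of a disk, and label them from left to right by the word $(n,n-1,\dots,1)^{N+1}$. Let $\Sigma$ be the branched cover with sheets $\pm1,\dots,\pm n$ and with cuts running downwards from these points. A point labeled $1$ exchanges the sheets $1$ and $-1$. A point labeled $r\geq2$ exchanges $r$ with $r-1$, and $-r$ with $-(r-1)$.

To the rows $1$, $r^+$ and $r^-$ attach the ordered pairs of sheets $(1,-1)$, $(r,r-1)$ and $(-(r-1),-r)$. Join the $c$-th point labeled $r$ to the next such point by a tent-shaped arc in the upper half of the disk. The curve of a node in column $c$ runs along this arc from left to right on the first sheet of its row, and returns on the second. These curves form the usual brick basis of $H_1(\Sigma;\Z)$.

Consecutive curves in a row cross once, at a ramification point, and the arrow points from left to right. Curves in adjacent rows share one sheet. They cross once if the endpoints of their arcs interlace, and the arrow then points from the later arc to the earlier one. There are no other crossings, so the quiver is $\hat R$.

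Negating the sheets defines an involution for which the system is symmetric. Its fixed points lie over the points labeled $1$, and $G(\Gamma)$ is the ribbon graph of $R_{n,N}$.

\textit{Step 2: Total coherence.}
Each $3$-cycle consists of two consecutive curves of a row and one curve of an adjacent row. On their common sheet they bound an embedded triangle, which can be shrunk to a point. So hypothesis (i) of Theorem~\ref{thm:coherent} holds.

For an arrow or path $a$, let $a^-$ be its translate by one column to the left, or $0$ if the translate leaves the grid. Write $x$ for horizontal arrows, and compose paths from left to right. Whenever $xa$ is a path, we have $xa=a^-x$ modulo the $\rho_c$. This is trivial if $a$ is horizontal. For vertical $a$ it is the relation of a diagonal arrow, and for diagonal $a$ it is the relation of a vertical arrow.

Every oriented cycle contains a horizontal arrow, so it can be rotated into the form $xp$. Now $xp=p^-x^-$, which is a rotation of $(xp)^-$. Repeating this moves the cycle out of the grid. So (ii) holds, and the system is totally coherent.

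\textit{Step 3: Foldability.}
Up to reversing all arrows, $\hat R$ is the mutable quiver of the positive braid word $(s_{n^+}s_{n^-}\cdots s_{2^+}s_{2^-}s_1)^{N+1}$. Shen and Weng \cite[Section 4.1]{SW21} give a maximal green sequence for such a quiver. For each letter in turn, it mutates along an initial segment of the row of that letter.

Each of its steps exchanges two adjacent letters of a double word. So at every stage, arrows only join nodes in the same row or in adjacent rows. The mutations in rows $r^+$ and $r^-$ therefore commute and can be interleaved into orbit mutations. These orbits are unmixed, because no row with sign $+$ is adjacent to a row with sign $-$. By Proposition~\ref{prop:folding}, $\hat R$ is globally foldable.

Theorem~\ref{thm:symmetric} now applies.
\end{proof}

\begin{proposition}\label{prop:polygon}
If $S$ is a polygon, then $Q(T)$ is fruitful.
\end{proposition}

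\begin{proof}
For a fan triangulation with every apex at the common vertex, the mutable part is some $R_{n,N}$. By (L), the mutable part of $Q(T)$ has the same exchange matrix as some iterated mutation of $R_{n,N}$. Both ribbon graphs are forests, so they are determined by this matrix and agree.
\end{proof}

\subsection{Surfaces}
Let $S$ have no punctures, and let $\pi=\pi_1(S)$. The lift of $T$ to the universal cover defines a locally finite pair $(\tilde B,\tilde G)$ with a free action of $\pi$. Its quotient is the pair $(B,G)$ of $Q(T)$. No arrow joins two nodes of one orbit, since every triangle of $T$ has three distinct sides.

\begin{lemma}\label{lem:cover}
If $S$ has sufficiently many marked points, then $\tilde B$ is globally foldable.
\end{lemma}

\begin{proof}
A flip or a change of apex lifts to a family of such moves in polygons with disjoint interiors. By (L), this is a sequence of orbit mutations of $\tilde B$. So it suffices to treat one triangulation, which we choose as follows.

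Take disjoint arcs which cut $S$ into a disk, and thicken each to a rectangle with two sides on $\partial S$. Inside each rectangle choose two disjoint smaller such rectangles $A$ and $A'$, bounded by arcs, so far apart that $\varrho A'$ is disjoint from $A$. Let $T$ contain the arcs bounding all the $A$ and $A'$.

The complement $D_1$ of the $A$ and the complement $D_2$ of the $\varrho A'$ are polygons which are embedded in $S$ together with their sides. First retriangulate $D_1$ so as to agree with $\varrho T$ on the $\varrho A'$. Then retriangulate $D_2$ to obtain $\varrho T$. By (L) and (DT), this gives a reddening sequence for $B$.

The lifts of $D_i$ are pairwise disjoint. So at each step a mutated node has at most one neighbor in any orbit, and its orbit is unmixed. The same is true in every finite regular cover of $S$. By Proposition~\ref{prop:folding}, the matrices of all these covers are globally foldable.

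Suppose that a shortest sequence of orbit mutations of $\tilde B$ leads to a mixed orbit. This sequence descends to every finite regular cover. The resulting matrix is locally finite and $\pi$ is residually finite. So there is a finite regular cover in which the neighbors of a given node of the mixed orbit remain distinct. The orbit is mixed in that cover too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bn}]
Suppose first that $S$ has no punctures. By Lemma~\ref{lem:cover}, all sequences of orbit mutations of $\tilde B$ are defined and fold to mutation sequences of $B$. We show by induction on $s$ that $(\tilde B,\tilde G)$ satisfies (T2) after $s$ orbit mutations. By the induction hypothesis the edges of an orbit are disjoint in $\tilde G$, so the rule \eqref{eq:flip} can be applied to all of them at once.

Condition (T2) involves at most three nodes at a time. Let $F_s$ be such a set of nodes. Going backwards, let $F_{t-1}$ consist of $F_t$ and all of its neighbors just before step $t$. At step $t$, mutate only at those nodes of the orbit which lie in $F_{t-1}$. The omitted mutations do not affect the restriction of $(\tilde B,\tilde G)$ to $F_t$. So the final restriction to $F_s$ is unchanged.

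The truncated sequence is finite. It takes place in a finite triangulated polygon which contains $F_0$ in its interior. Hence (T2) holds on $F_s$ by Proposition~\ref{prop:polygon}.

At every stage $G=\tilde G/\pi$. This graph has no loops, since two nodes of one orbit never share a tile. Moreover $b_{IJ}$ has the sign of each nonzero $\tilde b_{ij}$ with $i\in I$ and $j\in J$. So (T2) descends to $(B,G)$, and $Q(T)$ is fruitful by Lemma~\ref{lem:colors}.

Now suppose that $S$ has a puncture and that $Q(T)$ is fruitful. Since $\partial S\neq\emptyset$, flips lead to a triangulation with a puncture of valence two. We may stop at the first such triangulation, before any self-folded triangle appears. Put the apexes of both adjacent triangles at this puncture.

By (L), we reach a seed in which $2n\geq4$ big nodes form a chordless oriented cycle of single arrows. By (T1) and (T2), they form a cycle in $G$. Mutating at one of them and discarding it shortens this cycle by one. When the length drops from three to two, the two remaining nodes share two tiles but have $b_{ij}=0$. This violates (T2).
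\end{proof}

The failure at a puncture is the phenomenon of the punctured digon, for which separate mutation rules are proposed in \cite[Section 7.2]{GKNW24}.

\begin{remark}\label{rem:convention}
The convention of Section~\ref{sec:warmup} cannot be dropped. Glue two copies of $Q_2$, with parallel arrows, into an annulus, left side to left side and right side to right side. Mutate at the interior small node of the first copy, then at the big node on the left sides, then at the interior big node of the second copy. Two big nodes now share two tiles, and the two arrows between them have different colors. Reading this pair as a commutative arrow would remove an arrow from a triangular tile. So on surfaces with topology, fruitfulness is a statement about the decorated tiling, which is also the object from which the seed algebra is built.
\end{remark}

\end{document}
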